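\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Extremals via a Bliss profile]{Extremals for the log-weighted Trudinger--Moser inequality via a Bliss profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of de Oliveira's theorem that the critical Trudinger--Moser supremum with weight $(-\log|x|)^\beta$ on the unit disk is attained for all $0\le\beta<1$. Chebyshev's integral inequality shows that one smooth profile of Bliss type is admissible for every $\beta$, and a single application of Jensen's inequality places it above the Carleson--Chang level. The only numerical fact needed is $\pi^2<12$. Compactness follows from dominated convergence, once each function is cut at a prescribed energy.
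\end{abstract}
\maketitle

%======================================================================
\section{Introduction and main result}\label{sec:introduction}
%======================================================================
Denote by $B$ the unit disk of $\R^2$. According to Trudinger \cite{Trudinger67} and Moser \cite{Moser71}, the integral $\int_Be^{\alpha u^2}\dd x$ stays bounded on the unit ball of $H^1_0(B)$ exactly when $\alpha\le4\pi$. Carleson and Chang \cite{CarlesonChang86} found a maximizer for $\alpha=4\pi$ in two steps: concentrating sequences yield at most $\pi(1+e)$ in the limit, and some admissible function yields more. Flucher \cite{Flucher92} treated general planar domains.

This note concerns the weighted problem of Calanchi and Ruf \cite{CalanchiRuf15}. For $0\le\beta<1$, complete the space $C^\infty_{0,\mathrm{rad}}(B)$ of smooth, compactly supported radial functions in the norm
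\[
\|u\|_{w_\beta}=\Big(\int_B|\nabla u|^2w_\beta\dd x\Big)^{\frac12},\qquad w_\beta(x)=(-\log|x|)^\beta,
\]
and call the resulting space $H^1_{0,\mathrm{rad}}(B,w_\beta)$. Put
\[
J_{\alpha,\beta}(u)=\int_Be^{\alpha|u|^{\frac2{1-\beta}}}\dd x,\qquad
\TM_{\alpha,\beta}=\sup\big\{J_{\alpha,\beta}(u):u\in H^1_{0,\mathrm{rad}}(B,w_\beta),\ \|u\|_{w_\beta}\le1\big\}.
\]
The largest $\alpha$ for which this supremum is finite is $\alpha_\beta=2[2\pi(1-\beta)]^{\frac1{1-\beta}}$; see \cite{CalanchiRuf15}. Critical maximizers were obtained for small $\beta$ by Roy \cite{Roy16,Roy19} and Nguyen \cite{Nguyen19}. The whole range was settled by de Oliveira \cite[Theorem~1.1]{Oliveira26}, whose result is the following.

\begin{theorem}\label{thm:attainment}
Let $0\le\beta<1$. Then $\TM_{\alpha_\beta,\beta}$ is finite, and there is $u\in H^1_{0,\mathrm{rad}}(B,w_\beta)$ with $\|u\|_{w_\beta}=1$ and $J_{\alpha_\beta,\beta}(u)=\TM_{\alpha_\beta,\beta}$.
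\end{theorem}

The proof in \cite{Oliveira26} uses Nguyen's monotonicity of the supremum in $\beta$ and a limit $\beta\to1^-$ of normalized polygonal test functions. The limiting integral for a three-node profile is then bounded piece by piece with rational constants. To conclude, it invokes Roy's concentration bound, Roy's concentration--compactness alternative, and Nguyen's weighted version of a lemma of Lions \cite{Lions85}. The same scheme is carried to dimensions $N\ge3$ in \cite{OliveiraDoOPonciano26}.

Our aim is a simpler proof. We keep the two steps of Carleson and Chang, and prove both from scratch. In the variable $t=2\log\frac1{|x|}$, the functional becomes $\pi\int_0^\infty e^{\phi^2-t}\dd t$. For the lower bound we take
\begin{equation}\label{eq:bliss}
\varphi_k(t)=\sqrt{\frac{1+k}{k}}\;\frac{kt}{\big(1+(kt)^{1/k}\big)^{k}},\qquad 0<k<1.
\end{equation}
This profile is admissible for every $\beta$ as it stands (Lemma~\ref{lem:admissible}), so no normalization or limit in $\beta$ is needed. Jensen's inequality, applied once on the whole half-line, gives
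\[
\log\Big(\int_0^\infty e^{\varphi_k^2-t}\dd t-1\Big)\ge1+\Big(2-\frac{\pi^2}6\Big)k+O(k^2),
\]
and the right-hand side exceeds $1$ for small $k$ (Proposition~\ref{prop:lower}). For the upper bound, we cut a profile at the point where it has spent energy $m$. The part before the cut is subcritical, and the part after it contributes at most $e/m$ (Proposition~\ref{prop:upper}). This one estimate gives both the finiteness of the supremum and the concentration bound.

Several ingredients come from earlier work. The change of variables in Lemma~\ref{lem:reduction} goes back to Moser and is used in this form in \cite{Oliveira26}. Lemma~\ref{lem:comparison} is Nguyen's comparison \cite{Nguyen19}. Lemma~\ref{lem:onofri} and its use in estimating tails are due to Carleson and Chang; see \cite{IulaMancini17} for the link with Onofri's inequality. They cut where $\phi(t)^2=t-2\log t$, while cutting by energy is a device found, for instance, in \cite{IMNS20}. The functions \eqref{eq:bliss} are extremals of Bliss's inequality \cite{Bliss30}, and Guo, Luo and Ruf \cite[Section~3]{GuoLuoRuf26} use functions of this family to reach the concentration level of a different functional. For $\beta=0$, the level $\pi(1+e)$ is exceeded along concentrating families in \cite{Flucher92,deFigueiredodoORuf02}, and by a first-order perturbation in a dual problem, derived from the Gibbs principle, in \cite{LiSun26}. Our contribution is the pair of exact computations for \eqref{eq:bliss} and the short route from them to Theorem~\ref{thm:attainment}. We do not pursue the numerical bounds or the supercritical results of \cite{Oliveira26}.

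Section~\ref{sec:lower} passes to the half-line and establishes the lower bound. Section~\ref{sec:upper} contains the upper bound and the proof of Theorem~\ref{thm:attainment}.

%======================================================================
\section{A lower bound independent of the weight}\label{sec:lower}
%======================================================================
In this section we show that $\TM_{\alpha_\beta,\beta}>\pi(1+e)$. From now on $\beta\in[0,1)$ is fixed. Let $\cH$ be the Hilbert space of locally absolutely continuous functions $\eta:[0,\infty)\to\R$ with $\eta(0)=0$ and $\|\eta\|^2=\int_0^\infty\eta'(s)^2\dd s<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\big(\eta(b)-\eta(a)\big)^2\le(b-a)\int_a^b\eta'(s)^2\dd s,\qquad 0\le a\le b.
\end{equation}

\begin{definition}
The \emph{profile} of $\eta\in\cH$ is $\phi_\eta(t)=|\eta(t^{1-\beta})|^{\frac1{1-\beta}}$, $t\ge0$. For a continuous function $\phi$ on $[0,\infty)$, we write
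\[
I(\phi)=\int_0^\infty e^{\phi(t)^2-t}\dd t.
\]
\end{definition}

\begin{lemma}\label{lem:reduction}
The formula $u_\eta(x)=\alpha_\beta^{-\frac{1-\beta}2}\,\eta\big((2\log\frac1{|x|})^{1-\beta}\big)$ defines an isometry of $\cH$ onto $H^1_{0,\mathrm{rad}}(B,w_\beta)$, and $J_{\alpha_\beta,\beta}(u_\eta)=\pi I(\phi_\eta)$.
\end{lemma}

\begin{proof}
Substitute $t=2\log\frac1{|x|}$ and $s=t^{1-\beta}$. Since $\alpha_\beta^{1-\beta}=4\pi(1-\beta)2^{-\beta}$, we get $\|u_\eta\|_{w_\beta}=\|\eta\|$. Since $\alpha_\beta|u_\eta|^{\frac2{1-\beta}}=\phi_\eta(t)^2$ and the area element is $\pi e^{-t}\dd t$, we get the formula for $J_{\alpha_\beta,\beta}$. Every element of $C^\infty_{0,\mathrm{rad}}(B)$ has the form $u_\eta$. Conversely, $u_\eta\in C^\infty_{0,\mathrm{rad}}(B)$ whenever $\eta'\in C_0^\infty(0,\infty)$, and such $\eta$ are dense in $\cH$. Hence the completion corresponds to all of $\cH$.
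\end{proof}

We compute with the function $\varphi_k$ of \eqref{eq:bliss} in the variable $\sigma=(kt)^{1/k}/(1+(kt)^{1/k})$, which increases from $0$ to $1$. In this variable,
\begin{equation}\label{eq:parameter}
t=\frac1k\Big(\frac\sigma{1-\sigma}\Big)^k,\qquad \varphi_k^2=\frac{1+k}k\,\sigma^{2k}.
\end{equation}

\begin{lemma}\label{lem:admissible}
For every $k\in(0,1)$, the function $\varphi_k$ is the profile of some $\eta\in\cH$ with $\|\eta\|\le1$.
\end{lemma}

\begin{proof}
Define $\eta(s)=\varphi_k(t)^{1-\beta}$, where $s=t^{1-\beta}$. This function is smooth for $s>0$ and tends to $0$ as $s\to0$. With $\kappa=(1-\beta)k$, \eqref{eq:parameter} reads
\[
s=k^{\beta-1}\Big(\frac\sigma{1-\sigma}\Big)^\kappa,\qquad
\eta=\Big(\frac{1+k}k\Big)^{\frac{1-\beta}2}\sigma^\kappa.
\]
Changing variables and then integrating by parts, we find
\begin{align*}
\|\eta\|^2=\int_0^1\frac{(\mathrm d\eta/\mathrm d\sigma)^2}{\mathrm ds/\mathrm d\sigma}\dd\sigma
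&=(1+k)^{1-\beta}\int_0^1\kappa\sigma^{\kappa-1}(1-\sigma)^{\kappa+1}\dd\sigma\\
&=(1+k)^{1-\beta}(1+\kappa)\int_0^1\sigma^\kappa(1-\sigma)^\kappa\dd\sigma.
\end{align*}
Bernoulli's inequality gives $(1+k)^{1-\beta}\le1+\kappa$. As $\sigma^\kappa$ increases and $(1-\sigma)^\kappa$ decreases, Chebyshev's integral inequality gives
\[
\int_0^1\sigma^\kappa(1-\sigma)^\kappa\dd\sigma\le\int_0^1\sigma^\kappa\dd\sigma\int_0^1(1-\sigma)^\kappa\dd\sigma=\frac1{(1+\kappa)^2}.
\]
Thus $\|\eta\|\le1$.
\end{proof}

\begin{proposition}\label{prop:lower}
For all sufficiently small $k>0$, we have $I(\varphi_k)>1+e$. Consequently, $\TM_{\alpha_\beta,\beta}>\pi(1+e)$.
\end{proposition}

\begin{proof}
Consider the probability measure $\mathrm d\mu=2(1-\sigma)\dd\sigma$ on $(0,1)$. Since $\varphi_k$ is bounded and $\varphi_k(0)=0$, an integration by parts and \eqref{eq:parameter} give
\[
I(\varphi_k)-1=\int_0^\infty e^{\varphi_k^2-t}\,(\varphi_k^2)'\dd t=\int_0^1e^{G}\dd\mu,
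\quad\mbox{where}\quad
G=\varphi_k^2-t+\log\frac{(1+k)\,\sigma^{2k-1}}{1-\sigma}.
\]
Each term of $G$ has an explicit mean. First,
\[
\int_0^1\varphi_k^2\dd\mu=\frac1{k(1+2k)},\qquad
\int_0^1\log\sigma\dd\mu=-\frac32,\qquad
\int_0^1\log(1-\sigma)\dd\mu=-\frac12.
\]
Next, by Euler's Beta integral and the reflection formula,
\[
\int_0^1t\dd\mu=\frac2k\int_0^1\sigma^k(1-\sigma)^{1-k}\dd\sigma=\frac{\Gamma(1+k)\Gamma(2-k)}k=\frac{(1-k)\pi}{\sin\pi k}.
\]
Jensen's inequality therefore yields
\begin{align*}
\log\big(I(\varphi_k)-1\big)\ge\int_0^1G\dd\mu
&=\frac1{k(1+2k)}-\frac{(1-k)\pi}{\sin\pi k}+\log(1+k)+2-3k\\
&=\Big(\frac1k-2+4k\Big)-\Big(\frac1k-1+\frac{\pi^2}6k\Big)+k+2-3k+O(k^2)\\
&=1+\Big(2-\frac{\pi^2}6\Big)k+O(k^2),\qquad\mbox{as }k\to0.
\end{align*}
Because $\pi^2<12$, this exceeds $1$ for small $k$. The last assertion follows from Lemmas~\ref{lem:reduction} and~\ref{lem:admissible}.
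\end{proof}

\begin{remark}
The measure $\mu$ is chosen so that $G\to1$ pointwise as $k\to0$. Neither $\varphi_k$ nor the choice of $k$ depends on $\beta$, so the gap in Proposition~\ref{prop:lower} is uniform in $\beta$.
\end{remark}

%======================================================================
\section{An upper bound and the existence of extremals}\label{sec:upper}
%======================================================================
In this section we bound $I$ from above and prove Theorem~\ref{thm:attainment}. The first lemma removes the weight from the problem.

\begin{lemma}\label{lem:comparison}
If $\eta\in\cH$ and $\|\eta\|\le1$, then $\phi_\eta\in\cH$ and $\|\phi_\eta\|\le1$.
\end{lemma}

\begin{proof}
Let $p=\frac1{1-\beta}\ge1$, so that $\phi_\eta(s^p)=|\eta(s)|^p$. The function $\phi_\eta$ is locally absolutely continuous on $(0,\infty)$ and tends to $0$ at the origin. With $E(s)=\int_0^s\eta'(\tau)^2\dd\tau$, \eqref{eq:CS} gives $\eta(s)^2\le sE(s)$. Hence
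\[
\int_0^\infty\phi_\eta'(t)^2\dd t=p\int_0^\infty\Big(\frac{\eta(s)^2}s\Big)^{p-1}\eta'(s)^2\dd s\le p\int_0^\infty E^{p-1}E'\dd s=\|\eta\|^{2p}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:onofri}
For $v\in\cH$ and $m>0$,
\[
\int_0^\infty e^{v(t)-mt}\dd t\le\frac1m\exp\Big(1+\frac{\|v\|^2}{4m}\Big).
\]
\end{lemma}

\begin{proof}
Replacing $v(t)$ by $v(t/m)$, we may take $m=1$. Set
\[
y(t)=e^{t-v(t)}\int_t^\infty e^{v(\tau)-\tau}\dd\tau=\int_0^\infty e^{v(t+\tau)-v(t)-\tau}\dd\tau.
\]
By \eqref{eq:CS} and dominated convergence, $y$ is finite and $y(t)\to1$ as $t\to\infty$. With $z=1-1/y$ we have $y'/y=z-v'$, and so
\[
\Big(\log y+\frac1y\Big)'=z(z-v')\ge-\frac{(v')^2}4\qquad\mbox{a.e.}
\]
Integrating over $(0,\infty)$ gives $\log y(0)+1/y(0)\le1+\|v\|^2/4$. This proves the claim, since $y(0)$ is the integral to be estimated.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\phi\in\cH$ with $\|\phi\|\le1$, and let $0<m<1$. Then
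\begin{equation}\label{eq:upper}
I(\phi)\le\int_0^\infty e^{\min\{\phi(t)^2,\,mt\}-t}\dd t+\frac em.
\end{equation}
\end{proposition}

\begin{proof}
If $\|\phi\|^2\le m$, then $\phi(t)^2\le mt$ for all $t$ by \eqref{eq:CS}, and \eqref{eq:upper} is clear. Otherwise, choose $A$ with $\int_0^A\phi'(t)^2\dd t=m$. Then $\phi(t)^2\le mt$ on $[0,A]$, so it suffices to bound the integral over $[A,\infty)$ by $e/m$.

Put $a=\phi(A)$ and $\psi(\tau)=\phi(A+\tau)-a$. We have $a^2\le mA$ and $\|\psi\|^2\le1-m$, whence $\psi(\tau)^2\le(1-m)\tau$. Expanding $(a+\psi)^2$ and applying Lemma~\ref{lem:onofri} to $v=2a\psi$, we obtain
\[
\int_A^\infty e^{\phi^2-t}\dd t\le e^{a^2-A}\int_0^\infty e^{2a\psi(\tau)-m\tau}\dd\tau
\le\frac1m\exp\Big(1+a^2-A+\frac{(1-m)a^2}m\Big)=\frac em\,e^{\frac{a^2}m-A}\le\frac em.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attainment}]
Let $M=\TM_{\alpha_\beta,\beta}/\pi$. By Lemma~\ref{lem:reduction}, $M$ is the supremum of $I(\phi_\eta)$ over the unit ball of $\cH$. Proposition~\ref{prop:lower} gives $M>1+e$, while Lemma~\ref{lem:comparison} and \eqref{eq:upper} with $m=\frac12$ give $M\le2+2e$.

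Take a maximizing sequence $(\eta_j)$ that converges weakly in $\cH$ to some $\eta$, so that $\|\eta\|\le1$. Point evaluations are continuous on $\cH$ by \eqref{eq:CS}. Thus the profiles $\phi_j=\phi_{\eta_j}$ converge pointwise to $\phi=\phi_\eta$, and $\|\phi_j\|\le1$ by Lemma~\ref{lem:comparison}.

Suppose that $\phi\equiv0$, and apply \eqref{eq:upper} to $\phi_j$. The integrand on the right tends to $e^{-t}$ and is at most $e^{-(1-m)t}$. Hence $M\le1+e/m$ for every $m\in(0,1)$, which contradicts $M>1+e$.

Therefore $\phi(A)\ne0$ for some $A>0$. By \eqref{eq:CS}, there is $c\in(0,1)$ such that $\int_0^A\phi_j'(t)^2\dd t\ge\phi_j(A)^2/A\ge c$ for large $j$. At most $1-c$ of the energy of $\phi_j$ then lies in $[A,\infty)$, and \eqref{eq:CS} gives
\[
\phi_j(t)\le\sqrt A+\sqrt{(1-c)t},\qquad t\ge0.
\]
So $e^{\phi_j^2-t}\le e^{A+2\sqrt{At}-ct}$, and dominated convergence shows that $I(\phi)=M$.

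Finally, $\|\eta\|=1$, since otherwise $\eta/\|\eta\|$ would give a value larger than $M$. The function $u_\eta$ of Lemma~\ref{lem:reduction} is the required maximizer.
\end{proof}

\end{document}
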